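\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}

\title{On a short proof of the It\^o-Alekseev-Gr\"obner formula\\ via the weak error formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The It\^o-Alekseev-Gr\"obner formula of Hudde, Hutzenthaler, Jentzen, and Mazzonetto represents the pathwise error between the solution of a stochastic differential equation and an It\^o process by Lebesgue integrals and a Skorohod integral. Its expectation is the classical weak error formula. In this article we show that, conversely, the weak error formula implies the pathwise formula: when finitely many Wiener integrals are appended to the state, it becomes the duality relation which defines the Skorohod integral. This gives a short proof for merely continuous coefficients under the original moment assumptions. The proof uses It\^o's formula for deterministic functions and nothing from Malliavin calculus beyond that definition.
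\end{abstract}

\noindent\textbf{MSC:} 60H10, 60H07.\\
\textbf{Keywords:} It\^o-Alekseev-Gr\"obner formula, weak error formula, Skorohod integral, Dynkin's formula.

\section{Introduction}

The classical formula of Alekseev~\cite{Alekseev} and Gr\"obner~\cite{Groebner} compares the flow $X$ of an ordinary differential equation $\dot x=\mu(t,x)$ with an arbitrary $C^1$-curve $Y$. It reads
\[
X_{0,T}^{Y_0}-Y_T=\int_0^T \partial X_{r,T}^{Y_r}\,\big(\mu(r,Y_r)-\dot Y_r\big)\,dr,
\]
where $\partial$ is the derivative with respect to the starting point. For stochastic differential equations (SDEs) this identity has two counterparts. The older one is the \emph{weak error formula}, which represents $\E[f(X_{0,T}^{Y_0})-f(Y_T)]$ through the difference of the generators of $X$ and $Y$; see, e.g., Talay \& Tubaro~\cite{TalayTubaro} and Graham \& Talay~\cite[Chapter~7]{GrahamTalay}. The newer one is the \emph{It\^o-Alekseev-Gr\"obner formula} of Hudde, Hutzenthaler, Jentzen \& Mazzonetto~\cite{HHJM}, which represents the random variable $f(X_{0,T}^{Y_0})-f(Y_T)$ itself and contains an anticipating integral. As noted in~\cite{HHJM}, the first formula is the expectation of the second.

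In this article we deduce the second formula from the first. The result which we prove in this way is the following theorem. It is \cite[Theorem~1.1]{HHJM} with unchanged hypotheses and conclusion. Our notation, including the definition of the Skorohod integral, is collected in Subsection~\ref{sec:notation}.

\begin{theorem}[It\^o-Alekseev-Gr\"obner formula]\label{thm:intro}
Let $d,m,k\in\N$, $T,c\in(0,\infty)$, $p\in(4,\infty)$, $q\in[0,\frac p2-2)$, let $W$ be an $m$-dimensional standard Brownian motion on a probability space $(\Omega,\mathcal F,\PP)$, and let $\mu\colon[0,T]\times\R^d\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times m}$ be continuous. Let $(X_{s,t}^x)_{0\le s\le t\le T,\,x\in\R^d}$ be a continuous $\R^d$-valued random field such that, for every $\omega$, the maps $x\mapsto X_{s,T}^x$ are of class $C^2$ and $(s,x)\mapsto\partial^2X_{s,T}^x$ is continuous. Assume for all $s\le t$ and all $x$ that $X_{s,t}^x$ is measurable with respect to the $\sigma$-algebra generated by the null sets and by $W_r-W_s$, $r\in[s,t]$, and that almost surely
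\begin{equation}\label{eq:flow}
X_{s,t}^x=x+\int_s^t\mu(r,X_{s,r}^x)\,dr+\int_s^t\sigma(r,X_{s,r}^x)\,dW_r
\qquad\text{and}\qquad
X_{t,T}^{X_{s,t}^x}=X_{s,T}^x .
\end{equation}
Let $Y,A$ be $\R^d$-valued processes and let $B$ be an $\R^{d\times m}$-valued process, all predictable for the augmented filtration of $W$ and $p$-integrable on $[0,T]\times\Omega$. Assume that $Y$ is continuous, that $Y_0$ is deterministic, and that $Y_t=Y_0+\int_0^tA_r\,dr+\int_0^tB_r\,dW_r$ almost surely for every $t$. Assume that
\begin{equation}\label{eq:mom.coeff}
\sup_{0\le s\le r\le T}\E\Big[\big|\mu(r,X_{s,r}^{Y_s})\big|^p+\big|\sigma(r,X_{s,r}^{Y_s})\big|^p\Big]<\infty,
\end{equation}
\begin{equation}\label{eq:mom.flow}
\sup_{0\le s\le r\le t\le T}\E\bigg[\Big(|X_{t,T}^x|^p+|\partial X_{t,T}^x|^{\frac{4p}{p-2(q+2)}}+|\partial^2X_{t,T}^x|^{\frac{2p}{p-2(q+2)}}\Big)\Big|_{x=X_{s,r}^{Y_s}}\bigg]<\infty,
\end{equation}
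and let $f\in C^2(\R^d,\R^k)$ satisfy for all $x$ that
\begin{equation}\label{eq:growth}
\max\Big\{\tfrac{|f(x)|}{1+|x|},\,|f'(x)|,\,|f''(x)|\Big\}\le c\,(1+|x|^q).
\end{equation}
Then $\big(f'(X_{r,T}^{Y_r})\,\partial X_{r,T}^{Y_r}\,(\sigma(r,Y_r)-B_r)\big)_{r\in[0,T]}$ is Skorohod-integrable and almost surely
\begin{equation}\label{eq:IAG}
\begin{split}
f(X_{0,T}^{Y_0})-f(Y_T)
&=\int_0^Tf'(X_{r,T}^{Y_r})\,\partial X_{r,T}^{Y_r}\big(\mu(r,Y_r)-A_r\big)\,dr\\
&\quad+\int_0^Tf'(X_{r,T}^{Y_r})\,\partial X_{r,T}^{Y_r}\big(\sigma(r,Y_r)-B_r\big)\,\delta W_r\\
&\quad+\frac12\sum_{i,j=1}^d\int_0^T\big(\sigma(r,Y_r)\sigma(r,Y_r)^*-B_rB_r^*\big)_{i,j}\\
&\qquad\quad\cdot\Big(f''(X_{r,T}^{Y_r})\big(\partial X_{r,T}^{Y_r}e_i,\partial X_{r,T}^{Y_r}e_j\big)+f'(X_{r,T}^{Y_r})\,\partial^2X_{r,T}^{Y_r}(e_i,e_j)\Big)\,dr .
\end{split}
\end{equation}
\end{theorem}

We obtain Theorem~\ref{thm:intro} as a special case of Theorem~\ref{thm:main} below. The latter is the general version \cite[Theorem~3.1]{HHJM}, with an open state space and an initial $\sigma$-algebra independent of $W$. In it we list explicitly one measurability property of $X$ which is a hypothesis of Theorem~\ref{thm:intro} and which \cite{HHJM} uses in the general version without listing it; see Remark~\ref{rem:meas}.

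We know of three earlier approaches to~\eqref{eq:IAG}.
\begin{enumerate}[(i)]
\item The proof in~\cite{HHJM}, which draws on Nualart \& Pardoux~\cite{NualartPardoux}, expands a telescoping sum pathwise. Every cell of the partition produces It\^o integrals in its own enlarged filtration. These are identified with Skorohod integrals relative to a $\sigma$-algebra depending on the cell, transferred to $[0,T]$, and added. The limit is then taken by weak compactness and weak closedness of the Skorohod integral. The required theory is set up in the appendix of~\cite{HHJM}.
\item Del Moral \& Singh~\cite{DelMoralSingh} treat coefficients with bounded derivatives up to order three. They give one proof through an extension of the two-sided integral of Pardoux \& Protter~\cite{PardouxProtter} and another through a backward It\^o-Ventzell formula.
\item Dause, Friz, Jentzen \& Song~\cite{DFJS} give a simplified proof within rough stochastic analysis, and they lower the integrability required of the characteristics of $Y$. They regard the SDE as a well-posed rough differential equation, apply a calculus of controlled fields, and then randomize the rough path.
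\end{enumerate}
The proof below needs no enlarged filtration, no relation between It\^o and Skorohod integrals, no convergence of anticipating integrals, no backward calculus, and no rough paths.

The argument runs as follows. Let $k=1$, let $H$ be the Skorohod integrand in~\eqref{eq:IAG}, and let $R$ be the left-hand side minus the Lebesgue integrals. By definition, \eqref{eq:IAG} says that
\begin{equation}\label{eq:duality}
\E[ZR]=\E\int_0^T\langle D_rZ,H_r\rangle\,dr
\end{equation}
for test variables $Z=g(\xi_T)$, where $d\xi_r=\phi_r\,dW_r$ with deterministic $\phi$ and $D_rZ=g'(\xi_T)\phi_r$. Now $\E[Z(f(X_{0,T}^{Y_0})-f(Y_T))]$ is itself a weak error, namely the one between the processes $(X,\xi)$ and $(Y,\xi)$ for the test function $f(x)g(z)$. The diffusion matrices of these two processes differ by
\[
\begin{pmatrix}\sigma\\ \phi\end{pmatrix}\begin{pmatrix}\sigma\\ \phi\end{pmatrix}^{\!*}-\begin{pmatrix}B\\ \phi\end{pmatrix}\begin{pmatrix}B\\ \phi\end{pmatrix}^{\!*}
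=\begin{pmatrix}\sigma\sigma^*-BB^*&(\sigma-B)\phi^*\\ \phi(\sigma-B)^*&0\end{pmatrix}.
\]
In the weak error formula the drifts and the upper left block give $Z$ times the Lebesgue integrals in~\eqref{eq:IAG}, and the off-diagonal blocks give the right-hand side of~\eqref{eq:duality}. So the weak error formula for the augmented system is exactly~\eqref{eq:duality}.

The usual derivation of the weak error formula from the Kolmogorov equation is not available here, because \eqref{eq:mom.flow} provides moments only along $Y$. We therefore prove the formula directly in Section~\ref{sec:mean}. The telescoping and the uniform integrability argument used there are those of \cite{TalayTubaro} and \cite{HHJM}, applied to expectations only. Section~\ref{sec:path} carries out the augmentation, and the appendix contains two routine approximation lemmas. Identifying a Skorohod integral by testing is standard (cf., e.g., Janson~\cite[Chapter~16]{Janson}), and so is enlarging the state space of a diffusion. Cl\'ement, Kohatsu-Higa \& Lamberton~\cite{CKL} use duality in the opposite direction, to obtain weak errors from a pathwise error equation. To the best of our knowledge, the derivation of~\eqref{eq:IAG} from its own expectation is new.

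\subsection{Notation}\label{sec:notation}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product of vectors, matrices, and bilinear maps; another choice of norms only changes $c$ in~\eqref{eq:growth}. The transpose of $b$ is $b^*$, the unit vectors are $e_i$, and derivatives of scalar functions are row vectors. We fix $T\in(0,\infty)$, write $\lambda$ for Lebesgue measure on $[0,T]$, and put $\Delta_T=\{(s,t)\colon0\le s\le t\le T\}$. For $h\in T/\N=\{T/n\colon n\in\N\}$ the numbers $\lfloor r\rfloor_h$ and $\lceil r\rceil_h$ are obtained by rounding $r$ down and up to a multiple of $h$.

For an open set $O\subseteq\R^d$ the space $C^j(O)$ of real functions carries the topology of locally uniform convergence of the derivatives up to order $j$. It is Polish, and its Borel $\sigma$-algebra is generated by the point evaluations. By $C_b^\infty(\R^n)$ we mean the smooth real functions which are bounded together with all their derivatives. For $g\in C^2(O)$, $a\in\R^d$, $b\in\R^{d\times m}$ we put $Jg=(g,g',g'')$ and
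\[
L^{a,b}g(x)=g'(x)a+\frac12\sum_{i,j=1}^d(bb^*)_{i,j}\,g''(x)(e_i,e_j),
\]
so that
\begin{equation}\label{eq:L.bound}
|L^{a,b}g(x)|\le\big(|g'(x)|+|g''(x)|\big)\big(|a|+|b|^2\big).
\end{equation}

From now on $W$ is an $m$-dimensional standard Brownian motion on $(\Omega,\mathcal F,\PP)$, and $\F_0\subseteq\mathcal F$ is a $\sigma$-algebra which contains the null sets and is independent of $W$. The $\sigma$-algebra $\F_t$ is generated by $\F_0$ and $W_r$, $r\le t$. The $\sigma$-algebra $\G_t$ is generated by the null sets and $W_r-W_t$, $r\in[t,T]$. Thus $\G_t$ is independent of $\F_t$. An \emph{It\^o process on $[s,t]$ with coefficients $(a,b)$} is a continuous $\F$-adapted process of the form $V_\cdot=V_s+\int_s^\cdot a_r\,dr+\int_s^\cdot b_r\,dW_r$, where $a,b$ are predictable and $\int_s^t(|a_r|+|b_r|^2)\,dr<\infty$ almost surely. For It\^o's formula and the basic properties of the It\^o integral we refer to Revuz \& Yor~\cite[Chapter~IV]{RevuzYor}.

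\begin{definition}[Skorohod integral]\label{def:Skorohod}
Let $n\in\N$, $\phi\in L^2(\lambda;\R^{n\times m})$, and let $g$ be a random function such that $g(\cdot,\omega)\in C_b^\infty(\R^n)$ for every $\omega$ and $g(z,\cdot)$ is $\F_0$-measurable for every $z$. Put
\[
Z=g\Big(\int_0^T\phi_t\,dW_t\Big),\qquad D_rZ=g'\Big(\int_0^T\phi_t\,dW_t\Big)\phi_r .
\]
We call $Z$ a \emph{test variable} if $Z\in L^2(\PP)$ and $DZ\in L^2(\lambda\otimes\PP)$. A process $H\in L^2(\lambda\otimes\PP|_{\F_T};\R^{1\times m})$ is \emph{Skorohod-integrable} if there is an $R\in L^2(\PP|_{\F_T})$ such that \eqref{eq:duality} holds for all test variables $Z$. In this case $\int_0^TH_r\,\delta W_r=R$. Matrix-valued processes are integrated row by row.
\end{definition}

This is the adjoint of the Malliavin derivative as in \cite[Definition~A.5]{HHJM}, where the integral is written $\int_0^TH_r\,\delta W_r^{\F_0}$. For trivial $\F_0$ it is the classical Skorohod integral; see Nualart~\cite[Section~1.3]{Nualart}.

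\section{The It\^o-Alekseev-Gr\"obner formula in the mean}\label{sec:mean}

The only stochastic calculus in this section is contained in the next lemma, which is Dynkin's formula for an independent test function.

\begin{lemma}\label{l:Dynkin}
Let $O\subseteq\R^d$ be open, let $V$ be an $O$-valued It\^o process on $[s,t]$ with coefficients $(a,b)$, let $G$ be a $C^2(O)$-valued random variable which is independent of $\F_t$, and assume that
$\E\int_s^t\big(|L^{a_r,b_r}G(V_r)|+|G'(V_r)b_r|^2\big)\,dr<\infty$.
Then $G(V_t)-G(V_s)$ is integrable and
\[
\E\big[G(V_t)-G(V_s)\big]=\E\int_s^tL^{a_r,b_r}G(V_r)\,dr .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:Dynkin}]
For deterministic $g\in C^2(O)$ put
\[
M(g)=g(V_t)-g(V_s)-\int_s^tL^{a_r,b_r}g(V_r)\,dr,\qquad Q(g)=\int_s^t|g'(V_r)b_r|^2\,dr .
\]
Both are $\F_t$-measurable and, outside one null set, continuous in $g$. By It\^o's formula, $M(g)=\int_s^tg'(V_r)b_r\,dW_r$. Hence $\E[M(g)^2]=\E[Q(g)]$ and $\E[M(g)]=0$ whenever $\E[Q(g)]<\infty$. Let $\nu$ be the law of $G$. Independence gives $\int\E[Q(g)]\,\nu(dg)=\E[Q(G)]<\infty$, so the two identities hold for $\nu$-almost every $g$. Integrating them with respect to $\nu$ shows that $M(G)$ is square-integrable and centered.
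\end{proof}

The following setting records what the weak error formula requires. In the application, $u_t(x)=f(X_{t,T}^x)$ and $V_{s,r}=X_{s,r}^{Y_s}$.

\begin{setting}\label{setting}
Let $d\in\N$, $p\in(2,\infty)$, let $O\subseteq\R^d$ be open, let $\mu\colon[0,T]\times O\to\R^d$ and $\sigma\colon[0,T]\times O\to\R^{d\times m}$ be continuous, let $Y$ be an $O$-valued It\^o process on $[0,T]$ with coefficients $(A,B)$, let $(V_{s,r})_{(s,r)\in\Delta_T}$ be a continuous $O$-valued random field, and let $u_t$, $t\in[0,T]$, be $C^2(O)$-valued random variables such that $(t,x)\mapsto Ju_t(x)$ is continuous for every $\omega$. Write $\mu_{s,r}=\mu(r,V_{s,r})$ and $\sigma_{s,r}=\sigma(r,V_{s,r})$, and assume the following.
\begin{enumerate}[(a)]
\item For every $s$ the process $V_{s,\cdot}$ is an It\^o process on $[s,T]$ with coefficients $(\mu_{s,\cdot},\sigma_{s,\cdot})$, and $V_{s,s}=Y_s$ almost surely.
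\item For every $(s,t)\in\Delta_T$ the random function $u_t$ is $\G_t$-measurable, and $u_s(Y_s)=u_t(V_{s,t})$ almost surely.
\item We have $\sup_{0\le s\le r\le t\le T}\E\big[|Ju_t(V_{s,r})|^{2p/(p-2)}\big]<\infty$ and
\[
\sup_{h\in T/\N}\E\int_0^T\Big(|A_r|+|B_r|^2+|\mu_{\lfloor r\rfloor_h,r}|+|\sigma_{\lfloor r\rfloor_h,r}|^2\Big)^{p/2}dr<\infty .
\]
\end{enumerate}
Finally, put $\Lambda_r=L^{\mu(r,Y_r),\sigma(r,Y_r)}u_r(Y_r)-L^{A_r,B_r}u_r(Y_r)$.
\end{setting}

\begin{prop}[Weak error formula]\label{p:weak}
Assume Setting~\ref{setting}. Then $\Lambda\in L^1(\lambda\otimes\PP)$ and
\[
\E\big[u_0(Y_0)-u_T(Y_T)\big]=\E\int_0^T\Lambda_r\,dr .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:weak}]
For $h\in T/\N$ and $r\in[0,T]$ put
\[
\Lambda_r^h=L^{\mu_{s,r},\sigma_{s,r}}u_t(V_{s,r})-L^{A_r,B_r}u_t(Y_r),\qquad\text{where } s=\lfloor r\rfloor_h,\ t=\lceil r\rceil_h .
\]
Since $Y_r=V_{r,r}$, the first bound in (c) also covers $Ju_t(Y_r)$. By \eqref{eq:L.bound}, (c), and H\"older's inequality with $\frac{p-2}{2p}+\frac2p=\frac{p+2}{2p}$, both terms of $\Lambda^h$ are bounded in $L^{2p/(p+2)}(\lambda\otimes\PP)$, uniformly in $h$. Since $\frac{p-2}{2p}+\frac1p=\frac12$, the processes $u_t'(V_{s,r})\sigma_{s,r}$ and $u_t'(Y_r)B_r$ belong to $L^2(\lambda\otimes\PP)$.

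For consecutive grid points $s<t$, conditions (a) and (b) give
\[
u_s(Y_s)-u_t(Y_t)=\big[u_t(V_{s,t})-u_t(V_{s,s})\big]-\big[u_t(Y_t)-u_t(Y_s)\big].
\]
We apply Lemma~\ref{l:Dynkin} with $G=u_t$ to both brackets and sum over the grid. This yields
\[
\E\big[u_0(Y_0)-u_T(Y_T)\big]=\E\int_0^T\Lambda_r^h\,dr .
\]
Continuity of $V$, $Ju$, $\mu$, and $\sigma$ shows that $\Lambda^h\to\Lambda$ holds $\lambda\otimes\PP$-almost everywhere as $h\to0$. Because $\frac{2p}{p+2}>1$, the sequence $(\Lambda^h)$ is uniformly integrable. So it converges in $L^1(\lambda\otimes\PP)$, and the claim follows.
\end{proof}

\section{The It\^o-Alekseev-Gr\"obner formula in pathwise form}\label{sec:path}

We now state and prove the general version of the formula, for the filtration $\F$ of Subsection~\ref{sec:notation}.

\begin{theorem}[It\^o-Alekseev-Gr\"obner formula, general version]\label{thm:main}
Let $d,k\in\N$, $c\in(0,\infty)$, $p\in(4,\infty)$, $q\in[0,\frac p2-2)$, let $O\subseteq\R^d$ be open and non-empty, and let $\mu\colon[0,T]\times O\to\R^d$ and $\sigma\colon[0,T]\times O\to\R^{d\times m}$ be continuous. Let $X\colon\Delta_T\times O\times\Omega\to O$ be a continuous random field such that, for every $\omega$, the derivatives $\partial X_{s,T}^x$ and $\partial^2X_{s,T}^x$ exist and are continuous in $(s,x)$. Assume for all $(s,t)\in\Delta_T$, $x\in O$ that $X_{s,t}^x$ is $\F_t$-measurable, that $X_{t,T}^x$ is $\G_t$-measurable, and that \eqref{eq:flow} holds almost surely. Let $A\in L^p(\lambda\otimes\PP;\R^d)$, let $B\in L^p(\lambda\otimes\PP;\R^{d\times m})$ be predictable, and let $Y$ be a continuous adapted $O$-valued process with $Y_t=Y_0+\int_0^tA_r\,dr+\int_0^tB_r\,dW_r$ almost surely for every $t$. Assume \eqref{eq:mom.flow} and
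\begin{equation}\label{eq:mom.grid}
\sup_{h\in T/\N}\E\int_0^T\Big(\big|\mu\big(r,X_{\lfloor r\rfloor_h,r}^{Y_{\lfloor r\rfloor_h}}\big)\big|^p+\big|\sigma\big(r,X_{\lfloor r\rfloor_h,r}^{Y_{\lfloor r\rfloor_h}}\big)\big|^p\Big)\,dr<\infty,
\end{equation}
and let $f\in C^2(O,\R^k)$ satisfy \eqref{eq:growth} on $O$. Then $\big(f'(X_{r,T}^{Y_r})\,\partial X_{r,T}^{Y_r}\,(\sigma(r,Y_r)-B_r)\big)_{r\in[0,T]}$ is Skorohod-integrable and \eqref{eq:IAG} holds almost surely.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Arguing componentwise, we assume that $k=1$. We may also assume that $A$ is predictable, since it agrees $\lambda\otimes\PP$-almost everywhere with the left derivative of the continuous adapted process $Y-\int_0^\cdot B\,dW$. Put $u_t(x)=f(X_{t,T}^x)$ and $V_{s,r}=X_{s,r}^{Y_s}$, define $\Lambda$ as in Setting~\ref{setting}, and put
\[
R=u_0(Y_0)-u_T(Y_T)-\int_0^T\Lambda_r\,dr,\qquad H_r=u_r'(Y_r)\big(\sigma(r,Y_r)-B_r\big).
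\]
By continuity in $x$, almost surely $X_{T,T}^x=x$ for all $x$, so that $u_T(Y_T)=f(Y_T)$. By the chain rule, $\int_0^T\Lambda_r\,dr$ is the sum of the $dr$-terms in~\eqref{eq:IAG} and $H$ is the Skorohod integrand. So we have to show that $H$ is Skorohod-integrable with integral $R$.

\medskip
\textbf{First, we check Setting~\ref{setting} and the square-integrability of $R$ and $H$.}
The fields $V$ and $Ju$ are continuous by assumption. Condition (a) says that $Y_s$ may be inserted as the starting point of the SDE; see Lemma~\ref{l:initial}. By continuity, the second identity in~\eqref{eq:flow} holds almost surely for all $x$ at once. Choosing $x=Y_s$ and using the $\G_t$-measurability of $X_{t,T}^x$ gives (b). The second bound in (c) follows from \eqref{eq:mom.grid} and $A,B\in L^p$. For the first bound, the chain rule and \eqref{eq:growth} give a constant $C$ with
\begin{align*}
|u_t(x)|&\le C\big(1+|X_{t,T}^x|\big)^{q+1},\\
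|u_t'(x)|+|u_t''(x)|&\le C\big(1+|X_{t,T}^x|\big)^q\big(1+|\partial X_{t,T}^x|^2+|\partial^2X_{t,T}^x|\big).
\end{align*}
Since $\frac{q+1}p<\frac{p-2}{2p}$ and $\frac qp+\frac{p-2(q+2)}{2p}=\frac{p-4}{2p}$, H\"older's inequality and \eqref{eq:mom.flow} imply that
\begin{equation}\label{eq:u.moments}
\sup_{0\le s\le r\le t\le T}\E\Big[|u_t(V_{s,r})|^{\frac{2p}{p-2}}+\big(|u_t'(V_{s,r})|+|u_t''(V_{s,r})|\big)^{\frac{2p}{p-4}}\Big]<\infty .
\end{equation}
This proves (c). Moreover, Fatou's lemma and \eqref{eq:mom.grid} show that $\mu(\cdot,Y)$ and $\sigma(\cdot,Y)$ belong to $L^p(\lambda\otimes\PP)$. Hence \eqref{eq:L.bound}, \eqref{eq:u.moments} with $s=r=t$, and $\frac{p-4}{2p}+\frac2p=\frac12$ give $\Lambda,H\in L^2(\lambda\otimes\PP|_{\F_T})$ and $R\in L^2(\PP|_{\F_T})$.

\medskip
\textbf{Second, we apply the weak error formula to an augmented system.}
Let $n\in\N$, let $g\in C_b^\infty(\R^n)$ and $\phi\in C([0,T],\R^{n\times m})$ be deterministic, let $\xi_0$ be an $\F_0$-measurable $\R^n$-valued random variable, and put
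\begin{equation}\label{eq:elementary}
\xi_t=\xi_0+\int_0^t\phi_r\,dW_r,\qquad Z=g(\xi_T),\qquad D_rZ=g'(\xi_T)\phi_r,
\end{equation}
where we take a continuous version of $\xi$. On $\hat O=O\times\R^n$, with points $(x,z)$, define
\[
\hat Y_r=\binom{Y_r}{\xi_r},\quad
\hat V_{s,r}=\binom{V_{s,r}}{\xi_r},\quad
\hat\mu=\binom{\mu}{0},\quad
\hat\sigma=\binom{\sigma}{\phi},\quad
\hat A=\binom{A}{0},\quad
\hat B=\binom{B}{\phi},
\]
\[
\hat u_t(x,z)=u_t(x)\,g(z+\xi_T-\xi_t).
\]
These objects again satisfy Setting~\ref{setting}. The continuity requirements and (a) are clear. Condition (b) holds because $\xi_T-\xi_t$ is $\G_t$-measurable and $\hat u_t(x,\xi_t)=Zu_t(x)$ for every $t$. Condition (c) holds because $\phi$ is bounded and $|J\hat u_t(x,z)|$ is at most a constant multiple of $|Ju_t(x)|$.

For $a\in\R^d$, $b\in\R^{d\times m}$, $\hat a=\binom a0$, and $\hat b=\binom b{\phi_r}$, the product rule gives
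\[
L^{\hat a,\hat b}\hat u_r(x,\xi_r)=Z\,L^{a,b}u_r(x)+\big\langle D_rZ,\,u_r'(x)b\big\rangle+u_r(x)\,L^{0,\phi_r}g(\xi_T).
\]
The last term does not depend on $(a,b)$. We take $x=Y_r$ and subtract the case $(a,b)=(A_r,B_r)$ from the case $(a,b)=(\mu(r,Y_r),\sigma(r,Y_r))$, which gives
\[
\hat\Lambda_r=Z\Lambda_r+\langle D_rZ,H_r\rangle .
\]
Proposition~\ref{p:weak} for the augmented system therefore reads
\[
\E\big[Z\big(u_0(Y_0)-u_T(Y_T)\big)\big]=\E\int_0^T\big(Z\Lambda_r+\langle D_rZ,H_r\rangle\big)\,dr .
\]
This is \eqref{eq:duality} for the variables~\eqref{eq:elementary}. By Lemma~\ref{l:test} it extends to all test variables. Thus $H$ is Skorohod-integrable and $\int_0^TH_r\,\delta W_r=R$ by Definition~\ref{def:Skorohod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We apply Theorem~\ref{thm:main} with $O=\R^d$ and with $\F_0$ generated by the null sets. The measurability hypothesis of Theorem~\ref{thm:intro} implies both measurability hypotheses on $X$ in Theorem~\ref{thm:main}, and \eqref{eq:mom.coeff} implies \eqref{eq:mom.grid}. Finally, $(s,x)\mapsto\partial X_{s,T}^x$ is continuous by Taylor's formula
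\[
\partial X_{s,T}^x\,v=X_{s,T}^{x+v}-X_{s,T}^x-\int_0^1(1-\tau)\,\partial^2X_{s,T}^{x+\tau v}(v,v)\,d\tau,\qquad v\in\R^d.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:meas}
Every hypothesis of Theorem~\ref{thm:main} appears in the statement of \cite[Theorem~3.1]{HHJM}, except that $X_{t,T}^x$ is $\G_t$-measurable. The proof in~\cite{HHJM} asserts this property without argument directly after its telescoping sum, and it relies on it in both applications of It\^o's formula. We therefore list it as a hypothesis. It is part of the hypotheses of Theorem~\ref{thm:intro}. It is also automatic if, for example, $\mu$ and $\sigma$ are locally Lipschitz in $x$, uniformly in $t$, since $X_{t,\cdot}^x$ is then the unique strong solution. We do not claim that it follows from the other hypotheses for arbitrary continuous coefficients.
\end{remark}

\section*{Appendix: Two approximation lemmas}
\setcounter{section}{1}
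\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Both lemmas are standard, and we prove them for completeness. The first one allows random starting points in the SDE.

\begin{lemma}\label{l:initial}
Let $O,\mu,\sigma,X$ be as in Theorem~\ref{thm:main}, let $s\in[0,T]$, and let $\eta\colon\Omega\to O$ be $\F_s$-measurable. Then $X_{s,\cdot}^\eta$ is an It\^o process on $[s,T]$ with coefficients $(\mu(\cdot,X_{s,\cdot}^\eta),\sigma(\cdot,X_{s,\cdot}^\eta))$, and $X_{s,s}^\eta=\eta$ almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:initial}]
Choose $\F_s$-measurable maps $\eta_j\colon\Omega\to O$ with finitely many values which converge pointwise to $\eta$. The SDE in~\eqref{eq:flow} holds with $x=\eta_j$, because indicators of events in $\F_s$ commute with It\^o integrals over $[s,t]$. By continuity, for every $\omega$ the functions $X_{s,r}^{\eta_j}$, $\mu(r,X_{s,r}^{\eta_j})$, and $\sigma(r,X_{s,r}^{\eta_j})$ converge uniformly in $r\in[s,T]$ to the corresponding functions for $\eta$. Hence the Lebesgue integrals converge pathwise and the It\^o integrals converge in probability. So the SDE holds with $x=\eta$.
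\end{proof}

The second lemma removes the restrictions on $\phi$ and $g$ in~\eqref{eq:elementary}.

\begin{lemma}\label{l:test}
Let $R\in L^2(\PP)$ and $H\in L^2(\lambda\otimes\PP;\R^{1\times m})$ satisfy \eqref{eq:duality} for all $Z$ of the form~\eqref{eq:elementary}. Then \eqref{eq:duality} holds for all test variables.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:test}]
Let $\Gamma\in\F_0$ and let $g\in C_b^\infty(\R^n)$ be deterministic. For continuous $\phi$ the variable $\one_\Gamma\,g(\int_0^T\phi\,dW)$ is of the form~\eqref{eq:elementary}: use the process $(\one_\Gamma,\int_0^t\phi\,dW)$ and the function $(y,z)\mapsto\sin(\pi y/2)g(z)$. Since $g$ and $g'$ are bounded and Lipschitz, both sides of~\eqref{eq:duality} are continuous in $\phi\in L^2(\lambda;\R^{n\times m})$. So \eqref{eq:duality} holds for this variable for every square-integrable $\phi$.

Now let $Z$ be a test variable with a random function $g$, and let $N\in\N$. Let $\mathcal C_N$ be the set of all $\gamma\in C_b^\infty(\R^n)$ with $\sup(|\gamma|+|\gamma'|)\le N$, viewed as a separable subspace of $C^1(\R^n)$, and let $\Gamma_N=\{g\in\mathcal C_N\}\in\F_0$. On $\Gamma_N$ the map $\omega\mapsto g(\cdot,\omega)$ is a pointwise limit of $\F_0$-measurable maps with finitely many values in $\mathcal C_N$. For these maps, extended by zero outside $\Gamma_N$, relation \eqref{eq:duality} holds by linearity. Dominated convergence, with the majorants $N|R|$ and $N|\phi_r||H_r|$, gives \eqref{eq:duality} for $\one_{\Gamma_N}Z$. Since $\Gamma_N\uparrow\Omega$ and $Z,DZ$ are square-integrable, letting $N\to\infty$ gives \eqref{eq:duality} for $Z$.
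\end{proof}

\end{document}
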